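\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\iu}{\mathrm i}
\newcommand{\wh}{\widehat}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp universal energy decay for scattering transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal rate in the universal admissibility theorem for scattering transforms on $\R^d$. For every Schwartz low-pass filter and every Schwartz input that it does not absorb completely, we construct a Parseval filter bank whose depth-$N$ residual norm is comparable to $N^{-1/d}$ at every depth. A single filter bank has worst-case rate $N^{-\min\{s,1\}/d}$ on $H^s(\R^d)$ for all $s>0$. If the Parseval identity holds at every frequency, rather than almost everywhere, we improve the known upper bound to $o(N^{-\min\{s,1\}/d})$, and show that for Schwartz inputs the gain can be arbitrarily small. Finally, nonvanishing of the low-pass multiplier at the origin is necessary, as well as sufficient, for universal admissibility.
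\end{abstract}
\maketitle

\section{Introduction}

Mallat's scattering transform \cite{Mallat} passes a signal through a cascade of fixed convolutions and pointwise moduli, and records a low-pass average at each node. If the filters form a Parseval frame, the energy not recorded before depth $N$ is exactly the energy propagated to depth $N$. The filter bank is \emph{admissible} if this residual tends to zero for every input. The speed of convergence measures the cost of truncating the network, and it enters estimates for stability under deformations \cite{Mallat,GT}.

For structured filters the residual is often exponentially small. This is known for Sobolev inputs and suitable wavelets \cite{Waldspurger,WGB,FG}, and for all inputs and uniform covering frames \cite{CL}. On the other hand, F\"uhr and Getter \cite{FG} showed that wavelet scattering can be arbitrarily slow on rough inputs.

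Getter \cite{Getter} recently removed all structural assumptions. He proved that a Parseval filter bank is admissible as soon as its low-pass multiplier is nonzero at the origin, and that the residual norm is then $O(N^{-\min\{s,1\}/d})$ on $H^s(\R^d)$. He also excluded exponential decay by a one-dimensional example with a Schwartz input, for which his proof gives a lower bound of order $N^{-8}$ along a sparse sequence of depths. These results leave the following question open.

\emph{What is the optimal universal decay rate, and does regularity beyond $H^1$ improve it?}

We answer this question in every dimension and for every $s>0$, up to constant factors and at every depth.

\subsection{Scattering architecture and filter banks}
We write $\wh f(\xi)=\int f(x)e^{-2\pi\iu x\cdot\xi}\,dx$ and $T_xf=f(\cdot-x)$. The open ball of radius $r$ about the origin is $B_r$, and $B=B_1$. The Fourier multiplier with symbol $m$ is $m(D)$, and the $H^s$-norm is defined by the weight $(1+4\pi^2|\xi|^2)^{s/2}$.

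\begin{definition}
Let $\chi\in L^1(\R^d)\cap L^2(\R^d)$ satisfy $|\wh\chi|\le1$. A \emph{completion} of $\chi$ is a countable family $\Psi=(\psi_\lambda)_{\lambda\in\Lambda}$ in $L^1(\R^d)\cap L^2(\R^d)$ such that
\begin{equation}\label{eq:LP}
|\wh\chi(\xi)|^2+\sum_{\lambda\in\Lambda}|\wh\psi_\lambda(\xi)|^2=1
\end{equation}
for almost every $\xi$. It is \emph{smooth} if every $\psi_\lambda$ is a band-limited Schwartz function, and \emph{pointwise} if \eqref{eq:LP} holds for every $\xi$.
\end{definition}

The scattering filter banks of \cite{Getter} are exactly the pairs $(\chi,\Psi)$ with $\wh\chi(0)\ne0$. Set $U[\lambda]f=|f*\psi_\lambda|$ and $U[p]=U[\lambda_N]\cdots U[\lambda_1]$ for a path $p=(\lambda_1,\dots,\lambda_N)$. Let $U_Nf=(U[p]f)_{p\in\Lambda^N}$, and define
\[
W_N(f)=\|U_Nf\|^2=\sum_{p\in\Lambda^N}\|U[p]f\|_2^2,\qquad
A_N(f)=\sum_{p\in\Lambda^N}\|(U[p]f)*\chi\|_2^2 .
\]
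By \eqref{eq:LP}, we have $A_N=W_N-W_{N+1}$, and $U_N$ is nonexpansive. It also commutes with translations. The worst-case residual on $H^s$ is
\[
\cE_N(s)=\sup\{\|U_Nf\|:\|f\|_{H^s}\le1\}.
\]
If $\wh\chi(0)\neq0$, then \cite[Theorem~1.4 and Corollary~1.5]{Getter} state that every completion is admissible and satisfies
\begin{equation}\label{eq:upper}
\cE_N(s)\le C_{s,d,\chi}\,N^{-\min\{s,1\}/d}\qquad(s>0,\ N\ge1).
\end{equation}
Let $\omega_f(t)=\sup_{|x|\le t}\|T_xf-f\|_2$. Applying \eqref{eq:upper} with $s=1$ to a mollification of $f$ at scale $N^{-1/d}$, and using nonexpansiveness, gives
\begin{equation}\label{eq:jackson}
\|U_Nf\|\lesssim_{d,\chi}\omega_f(N^{-1/d})+N^{-1/d}\|f\|_2\qquad(f\in L^2(\R^d)).
\end{equation}

\subsection{Main results}
Our first result shows that \eqref{eq:upper} and \eqref{eq:jackson} are attained. The implied constants below do not depend on $N\geq1$ or $t\in(0,1]$.

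\begin{theorem}\label{thm:sharp}
Let $\chi\in\cS(\R^d)$ satisfy $|\wh\chi|\le1$ and $\wh\chi(0)\ne0$.
\begin{enumerate}
\item[(a)] For every $f\in\cS(\R^d)$ with $\|f*\chi\|_2<\|f\|_2$, there is a smooth completion of $\chi$ such that
\[\|U_Nf\|\asymp N^{-1/d}.\]
\item[(b)] There is a smooth completion of $\chi$ such that, for every $s>0$,
\[\cE_N(s)\asymp N^{-\min\{s,1\}/d}.\]
For the same completion and every continuous, increasing, concave function $\omega$ on $[0,1]$ with $\omega(0)=0$, some $f\in L^2(\R^d)$ satisfies
\[\omega_f(t)\lesssim\omega(t)\qquad\text{and}\qquad\|U_Nf\|\asymp\omega(N^{-1/d}).\]
\end{enumerate}
\end{theorem}

The condition on $f$ in (a) only excludes the case $U_1f=0$. Thus the saturation at $s=1$ in \eqref{eq:upper} is real, and it persists for band-limited inputs. In particular, Mallat's mixed norm $\sum_N\|U_Nf\|$ can be infinite for a Schwartz input in every dimension. We prove the lower bounds for Schwartz $\chi$ only, and we do not determine optimal constants.

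The null set allowed in \eqref{eq:LP} turns out to affect the endpoint. Without it, the upper bound improves.

\begin{theorem}\label{thm:pointwise}
Let $\chi\in L^1(\R^d)\cap L^2(\R^d)$ satisfy $|\wh\chi|\le1$ and $\wh\chi(0)\ne0$.
\begin{enumerate}
\item[(a)] Every pointwise completion satisfies $\cE_N(s)=o(N^{-\min\{s,1\}/d})$ for every $s>0$.
\item[(b)] If $\chi\in\cS(\R^d)$ and $0<\eps_N\to0$, then there are a smooth pointwise completion and a band-limited $f\in\cS(\R^d)$ such that $\|U_Nf\|\ge\eps_NN^{-1/d}$ for all $N\ge1$.
\end{enumerate}
\end{theorem}

Our last result turns universal admissibility into an equivalence.

\begin{theorem}\label{thm:necessary}
Let $\chi\in L^1(\R^d)\cap L^2(\R^d)$ satisfy $|\wh\chi|\le1$. Every completion of $\chi$ is admissible if and only if $\wh\chi(0)\ne0$.
\end{theorem}

Sufficiency is Getter's theorem. An example in \cite[Appendix~A]{WGB} already shows that the hypothesis cannot simply be omitted. Theorem~\ref{thm:necessary} covers every $\chi$, including those for which the origin is an isolated zero of $\wh\chi$.

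The lower bounds are guided by Nash's inequality $\|g\|_2^{1+2/d}\lesssim\|\nabla g\|_2\|g\|_1^{2/d}$. A nonnegative bump $g$ of width $1/R$ loses energy of order $\|g\|_1^2$ per layer, so it survives for about $R^d$ layers. If $\|\nabla g\|_2\asymp1$, its norm is of order $1/R$. We therefore need a bump that narrows indefinitely while retaining its Dirichlet energy. We show that this can be done with the extremizer of Nash's inequality found by Carlen and Loss \cite{CarlenLoss}. Damping frequencies just beside the zeros of its Fourier transform, followed by thresholding, contracts this profile with no first-order loss. Only the explicit form of the profile is used, not its extremality.

From \cite{Getter} we borrow the use of periodic functions under a nonnegative band-limited envelope, the use of $|\cos|$ to generate all frequencies, and, in Section~\ref{sec:pointwise}, the positivity of autocorrelations.

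\subsection{Outline}
Section~\ref{sec:realization} shows that one filter bank can imitate depth-dependent filters on the torus, and proves Theorem~\ref{thm:necessary}. Section~\ref{sec:cascade} constructs the narrowing bump. Theorems~\ref{thm:sharp} and~\ref{thm:pointwise} are proved in Sections~\ref{sec:sharp} and~\ref{sec:pointwise}.

\section{Depth-dependent filters and failure of admissibility}\label{sec:realization}

Let $\T^d=\R^d/\Z^d$. Fix $\chi\in L^1\cap L^2$ with $|\wh\chi|\le1$, and a spacing $\ell\ge1$. A \emph{trajectory} is a sequence $(G_n)_{n\ge0}$ in $L^2(\T^d)$ such that $G_0$ is a trigonometric polynomial and
\[
G_{n+1}=|M_n(D)G_n|,\qquad |M_n(k)|^2\le1-|\wh\chi(\ell k)|^2\quad(k\in\Z^d),
\]
where each $M_n$ has finite support. The following lemma realizes trajectories inside a scattering network. The depth is stored in the bandwidth of an envelope.

\begin{lemma}\label{lem:realization}
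Let $(G_{j,n})_{n\geq0}$ be at most countably many trajectories, with multipliers $M_{j,n}$. There are a completion $\Psi$ of $\chi$ and band-limited Schwartz functions $f_j$ with disjoint Fourier supports such that
\[\|f_j\|_2\le\|G_{j,0}\|_2,\qquad \|f_j\|_{H^1}\lesssim_\ell\|G_{j,0}\|_{H^1},\]
and every $f=\sum_jc_jf_j\in L^2(\R^d)$ satisfies
\begin{equation}\label{eq:realization}
W_N(f)\ge\frac12\sum_j|c_j|^2\|G_{j,N}\|_2^2\qquad(N\ge1).
\end{equation}
If $\chi\in\cS(\R^d)$, then $\Psi$ is smooth. If each $k\in\Z^d$ lies in the support of only finitely many $M_{j,n}$, then $\Psi$ is pointwise.
\end{lemma}

\begin{proof}
\emph{Step 1: Envelopes.}
Fix $\theta_n\in(0,1)$ with $\prod_n\theta_n^2\ge1/2$, and $\phi\in\cS(\R^d)$ with $\phi\ge0$, $\|\phi\|_2=1$ and $\supp\wh\phi\subset B$. Enumerate the pairs $\nu=(j,n)$ so that $\nu$ precedes $\nu^+=(j,n+1)$. In this order we choose radii $\eps_\nu$, compact sets $K_\nu$ and functions $b_\nu$, writing $\phi_\nu=\eps_\nu^{d/2}\phi(\eps_\nu\,\cdot)$.

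Once $\eps_\nu$ is known, take a compact set $K_\nu\subset\{\wh\phi_\nu\ne0\}\setminus\{0\}$ and a continuous $b_\nu\ge0$, supported in its interior, with
\[b_\nu<|\wh\phi_\nu|^2\text{ on }K_\nu,\qquad \int b_\nu>\theta_n.\]
The radius $\eps_\nu<1/2$ is chosen so that:
\begin{enumerate}
\item[(i)] it is less than half of each earlier radius, and $B_{\eps_\nu}$ misses all earlier sets $K_\mu$;
\item[(ii)] $\theta_n|M_\nu(k)|^2\le1-|\wh\chi(\ell k+\xi)|^2$ for $k\in\Z^d$ and $|\xi|\le\eps_\nu$;
\item[(iii)] if $\nu=\mu^+$, then $\supp b_\mu+\overline{B_{\eps_\nu}}\subset\operatorname{int}K_\mu$, and $b_\mu*|\wh\phi_\nu|^2<|\wh\phi_\mu|^2$ on $K_\mu$.
\end{enumerate}
Every sufficiently small radius works, because $M_\nu$ has finite support, $\wh\chi$ is continuous, and $|\wh\phi_\nu|^2$ is an approximate identity. Replacing the convolution in (iii) by a Riemann sum gives finitely many $a_{\nu,i}>0$ and $\xi_{\nu,i}\in\supp b_\nu$ with
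\begin{equation}\label{eq:split}
\sum_ia_{\nu,i}^2\ge\theta_n,\qquad
\sum_ia_{\nu,i}^2|\wh\phi_{\nu^+}(\xi-\xi_{\nu,i})|^2<|\wh\phi_\nu(\xi)|^2\quad(\xi\in K_\nu).
\end{equation}

\smallskip\noindent\emph{Step 2: The filter bank.}
Define $\wh\psi_{\nu,i}\in C_c^\infty(\R^d)$ to vanish outside $\ell\Z^d+K_\nu$, and set
\[
\wh\psi_{\nu,i}(\ell k+\xi)=\theta_n^{1/2}a_{\nu,i}M_\nu(k)\frac{\wh\phi_{\nu^+}(\xi-\xi_{\nu,i})}{\wh\phi_\nu(\xi)}\qquad(\xi\in K_\nu).
\]
Let $\sigma=\sum_{\nu,i}|\wh\psi_{\nu,i}|^2$. The sets $\ell\Z^d+K_\nu$ are disjoint. By (ii) and \eqref{eq:split}, we have $\sigma<1-|\wh\chi|^2$ where $|\wh\chi|<1$, and $\sigma=0$ elsewhere. The sum defining $\sigma$ is locally finite outside
\[Z=\{\ell k:M_\nu(k)\ne0\text{ for infinitely many }\nu\}.\]
On the open set $\Omega=\{|\wh\chi|<1\}\setminus Z$, choose a locally finite family $\rho_l\in C_c^\infty(\Omega)$ with $\sum_l|\rho_l|^2=1$. Add the filters with multipliers $\rho_l(1-|\wh\chi|^2-\sigma)^{1/2}$. These multipliers lie in $C_c^\infty$ if $\chi$ is Schwartz. In general they lie in $\mathcal FL^1$, by the Wiener--L\'evy theorem that analytic functions preserve local membership in $\mathcal FL^1$. Now \eqref{eq:LP} holds at every point outside $Z$.

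\smallskip\noindent\emph{Step 3: Propagation.}
Put $g_\nu=\phi_\nu\,G_\nu(\ell\,\cdot)$. Its Fourier transform is $\sum_k\wh G_\nu(k)\wh\phi_\nu(\cdot-\ell k)$, and the summands have disjoint supports. Therefore
\[
\|g_\nu\|_2=\|G_\nu\|_2,\qquad |g_\nu*\psi_{\nu,i}|=\theta_n^{1/2}a_{\nu,i}\,g_{\nu^+}.
\]
For $\nu=(j,0)$, take $\eta_j\in C_c^\infty(\operatorname{int}K_\nu;[0,1])$ equal to one on $\supp b_\nu+\overline{B_{\eps_{\nu^+}}}$, and set $\wh f_j=\wh g_\nu\sum_k\eta_j(\cdot-\ell k)$. The stated norm bounds hold, and $f*\psi_{\nu,i}=c_j\,g_\nu*\psi_{\nu,i}$. Summing over $j$ and the paths $(\psi_{(j,0),i_0},\dots,\psi_{(j,N-1),i_{N-1}})$ gives \eqref{eq:realization}, by the first inequality in \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
Only necessity remains to be shown. If $\wh\chi(0)=0$, then $G_n\equiv1$ is a trajectory, with $M_n=\mathbf 1_{\{0\}}$. Lemma~\ref{lem:realization} gives a completion and an input with $W_N(f)\ge1/2$ for all $N$.
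\end{proof}

\section{A self-similar cascade on the torus}\label{sec:cascade}

Let $\chi\in\cS(\R^d)$ with $|\wh\chi|\le1$. Put $q(0)=1$ and $q(k)=\max_\pm|\wh\chi(\pm\ell k)|^2$ for $k\ne0$. There is $\ell_0\ge1$ such that, for every $\ell\ge\ell_0$, the real function $Q(y)=\sum_kq(k)e^{2\pi\iu k\cdot y}$ satisfies
\begin{equation}\label{eq:Q}
|Q-1|\le1/20,\qquad|\nabla Q|\le1.
\end{equation}
Fix $\ell\geq\ell_0$. Constants in this section depend only on $d$, unless indicated otherwise.

\begin{proposition}\label{prop:cascade}
There is $R_0\geq1$ such that, for every $R\ge R_0$, some trajectory satisfies
\[
\|G_0\|_2\lesssim1,\qquad\|G_0\|_{H^1}\lesssim R,\qquad\|G_N\|_2\gtrsim\min\{1,RN^{-1/d}\}\quad(N\ge1).
\]
\end{proposition}

A \emph{layer} is a map $G\mapsto|m(D)(G-Q*G)|$ with $|m|\le1$, and a \emph{block} of length $n$ is a composition of $n$ layers. Blocks are positively homogeneous and nonexpansive in $L^2$. If $m$ has finite support, then $(1-q)m$ is an allowed multiplier in a trajectory.

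We often work on $\T_R=\R^d/R\Z^d$, with Lebesgue measure, through the isometry $G\mapsto R^{-d/2}G(\cdot/R)$. Functions supported in $B_{R/2}$ are regarded as functions on $\T_R$. Write $\E$ for the mean over $\T_R$ and $\cQ$ for the operator corresponding to convolution with $Q$. For $g\ge0$, \eqref{eq:Q} gives
\begin{equation}\label{eq:cQ}
\E\cQ g=\E g,\qquad\tfrac{19}{20}\E g\le\cQ g\le\tfrac{21}{20}\E g,\qquad|\cQ g(x)-\cQ g(0)|\le\tfrac{|x|}R\,\E g.
\end{equation}

\subsection{Thresholding}
Repeatedly subtracting the mean and taking the modulus acts as a threshold, and it takes many layers to do so.

\begin{lemma}\label{lem:threshold}
For every $A\ge1$ there are $c,C>0$ with the following property. Let $1\le L<R/2$ and $R^{-d}\le\sigma\le c\tau$. Let $u$ be supported in $B_L$, with $\|u\|_1\le A$ and $\|u\|_\infty>2\tau$. Suppose that $g\in L^2(\T_R)$, $\kappa\geq1$, $|m|\le\kappa$ and $\|m(D)g-u\|_\infty\le\sigma$. Then some block $\Pi$ of length at least $c\tau/\sigma$ satisfies
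\[
\|\kappa\Pi g-(|u|-\tau)_+\|_2\le C\bigl(R^{-d/2}+L^{d/2}(\sigma+\tau L/R)\bigr).
\]
\end{lemma}

\begin{proof}
Replacing $(g,m)$ by $(\kappa g,m/\kappa)$, we may assume $\kappa=1$. Set
\[X_0=|m(D)(g-\cQ g)|,\qquad X_{n+1}=|X_n-\cQ X_n|,\]
and write $\mu_n=\E X_n$, $s_n=\sum_{i<n}\mu_i$ and $S_n=\sum_{i<n}\cQ X_i$. Since $\E|m(D)g|\le(A+1)\sigma$, both $\|X_0-|u|\|_\infty$ and $\mu_0$ are $O_A(\sigma)$. Choose $c$ so that both are at most $\tau/512$. Then $a=\E(X_0-\tau/4)_+$ satisfies $0<a\le\min\{\mu_0,AR^{-d}\}$.

Let $\Theta$ equal $16\mu_0$ on $[0,\tau/2]$, equal $16a$ on $[3\tau/4,\infty)$, and be affine in between. It is nonincreasing and $\frac18$-Lipschitz, and
\begin{equation}\label{eq:barrier}
\E(X_0-\tfrac{19}{20}s)_+\le\Theta(s)/16\qquad(s\ge0).
\end{equation}
Put $\Theta_n=\Theta(s_n)$ and $E_n=\{X_0\ge S_n\}$. We claim that
\begin{equation}\label{eq:induction}
X_n=X_0-S_n\text{ on }E_n,\qquad X_n\le\Theta_n\text{ off }E_n,\qquad\mu_n\le\tfrac34\Theta_n.
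\end{equation}
This holds for $n=0$. Assume it for $n$. Then $\Theta_{n+1}\ge\Theta_n-\mu_n/8\ge\frac{29}{32}\Theta_n$. The first assertion for $n+1$ is immediate. Off $E_{n+1}$,
\[X_{n+1}\le\max\{\Theta_n-\tfrac{19}{20}\mu_n,\tfrac{21}{20}\mu_n\}\le\Theta_{n+1}.\]
For the third assertion, note that $\mu_{n+1}=2\E(X_n-\cQ X_n)_+$. By \eqref{eq:barrier}, the set $E_n$ contributes at most $\Theta_{n+1}/16$ to this mean. Off $E_n$ the integrand is at most $X_n(1-\frac{19\mu_n}{20\Theta_n})$, which contributes at most $\mu_n(1-\frac{19\mu_n}{20\Theta_n})\le\frac5{19}\Theta_n$. Hence
\[\mu_{n+1}\le\bigl(\tfrac18+\tfrac{10}{19}\cdot\tfrac{32}{29}\bigr)\Theta_{n+1}\le\tfrac34\Theta_{n+1},\]
which proves \eqref{eq:induction}.

As long as $S_n(0)<\tau$, we have $S_n\le3\tau/2$, and so $\mu_n\ge\E(X_0-3\tau/2)_+>0$. Thus there is a first $n$ with $S_n(0)\ge\tau$. We stop there and take $\Pi g=X_n$. Since $s_n\ge\frac{20}{21}\tau$ and every $\mu_i\le12\mu_0$, we have $n\gtrsim_A\tau/\sigma$ and $s_{n-1}\ge3\tau/4$. Hence $\Theta_{n-1}=\Theta_n=16a$. By \eqref{eq:induction} and \eqref{eq:cQ},
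\[|X_n-(X_0-S_n)_+|\le16a\text{ on }\T_R,\qquad|S_n-\tau|\le16a+2\tau L/R\text{ on }B_L.\]
Both $(X_0-S_n)_+$ and $(|u|-\tau)_+$ vanish outside $B_L$. The asserted estimate follows.
\end{proof}

\subsection{The profile and its contraction}
Let $\Phi(r)$ be the average of $e^{\iu rx_1}$ over the unit sphere. Then
\[\Phi''+\tfrac{d-1}r\Phi'+\Phi=0,\qquad\Phi(0)=1,\qquad\Phi'(r)=-c_dr^{1-d/2}J_{d/2}(r).\]
Let $0=z_0<z_1<\cdots$ be the nonnegative zeros of $\Phi'$, and put $\varphi_k(x)=\Phi(z_k|x|)$. These are the radial Neumann eigenfunctions of $B$. They form an orthogonal basis of the radial functions in both $L^2(B)$ and $H^1(B)$. The classical asymptotics of $J_{d/2}$ and its derivative \cite{Watson} give
\begin{equation}\label{eq:bessel}
z_k\asymp k,\qquad|\Phi'(r)|\gtrsim r^{-(d-1)/2}\dist(r,\{z_k\})\quad(r\ge1).
\end{equation}
The differential equation shows that $\Phi^2+\Phi'^2$ is nonincreasing, which gives Sonin's inequality
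\begin{equation}\label{eq:sonin}
|\Phi(r)|\le|\Phi(z_k)|\qquad(r\ge z_k).
\end{equation}
Since $\varphi_1$ is radially decreasing on $B$ with mean zero, $b=-\Phi(z_1)$ is positive. The Carlen--Loss profile is
\[h=(\varphi_1+b)\mathbf 1_B\ge0.\]
It belongs to $C^{1,1}(\R^d)$ and satisfies $-\Delta h=z_1^2\varphi_1\mathbf 1_B=z_1^2(h-b\mathbf 1_B)$. Taking Fourier transforms yields
\begin{equation}\label{eq:H}
\wh h(\xi)=H(2\pi|\xi|),\qquad H(r)=\frac{bz_1^2|\partial B|\,\Phi'(r)}{r(r^2-z_1^2)}.
\end{equation}
Thus $H(0)$ and $H(z_1)$ are nonzero, and $H(z_k)=0$ for $k\ge2$. By \eqref{eq:bessel}, we also have $|H(r)|\gtrsim(1+r)^{-(d+5)/2}\dist(r,\{z_k\})$, so that
\begin{equation}\label{eq:sublevel}
\bigl|\{\xi\in B_K:|\wh h(\xi)|\le y\}\bigr|\lesssim yK^{4d}\qquad(K\ge1,\ y>0).
\end{equation}
The dilates $h_\delta(x)=e^{(d/2-1)\delta}h(e^\delta x)$ all have the same Dirichlet energy.

\begin{lemma}\label{lem:contract}
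There is $\alpha\in(0,1)$ such that, for all sufficiently small $\delta>0$, there are a multiplier $0\le m\le1$ on $\R^d$ and $\tau\asymp\delta$ with the following properties. The function $u=m(D)h$ is supported in $B_{1/\delta}$, satisfies $\|u\|_1\le2\|h\|_1$ and $\|u\|_\infty>2\tau$, and
\[\|(|u|-\tau)_+-h_\delta\|_2\lesssim\delta^{1+\alpha}.\]
\end{lemma}

\begin{proof}
\emph{Step 1: The infinitesimal dilation.}
Put $\dot h=(\frac d2-1)h+x\cdot\nabla h$, so that $\|h_\delta-h-\delta\dot h\|_2\lesssim\delta^2$. Expand $\dot h=\sum_ka_k\varphi_k$ on $B$, and let $n_k=\|\varphi_k\|_{L^2(B)}^{-2}$. Differentiating $\wh{h_\delta}$ at $\delta=0$ gives
\[a_k=-n_k\bigl((\tfrac d2+1)H(z_k)+z_kH'(z_k)\bigr).\]
In particular, $a_0=-b'$, where $b'=(\frac d2+1)b$. Invariance of the Dirichlet energy gives $\int\dot h\,\Delta h=0$, that is, $a_1=0$. For $k\ge2$, \eqref{eq:H} and $\Phi''(z_k)=-\Phi(z_k)$ show that $a_k=-n_kz_kH'(z_k)$ has the sign of $\Phi(z_k)$. The expansion converges in $H^1(B)$, and $\dot h$ vanishes on $\partial B$. Taking traces gives the key identity
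\begin{equation}\label{eq:key}
\sum_{k\ge2}|a_k\Phi(z_k)|=b'.
\end{equation}
Since $\dot h\in H^1(B)$, we also have
\begin{equation}\label{eq:tail}
\Bigl\|\dot h+b'-\sum_{k=2}^Ka_k\varphi_k\Bigr\|_{L^2(B)}\lesssim K^{-1}.
\end{equation}

\smallskip\noindent\emph{Step 2: The multiplier.}
Set
\[\alpha=\frac1{(2d+2)(d+4)},\qquad K=\lfloor\delta^{-\alpha}\rfloor,\qquad\theta=K^{-d-4},\qquad r_k=(1+\theta)z_k.\]
Fix $\zeta\in C_c^\infty(B;[0,1])$ with $\zeta(0)=1$ and $\wh\zeta\ge0$, and define
\[P(x)=\theta^{-1}\zeta(\theta^2x)\sum_{k=2}^Kn_k\Phi(r_k|x|).\]
Since $\varphi_k\ge1/2$ on a ball of radius comparable to $1/k$, we have $\sum_{k\le K}n_k\lesssim K^{d+1}$. Hence $\|P\|_1\lesssim\theta^{-2d-1}K^{d+1}\le K^{-3}\delta^{-1}$. Also $\wh P\ge0$, because $P$ is a product of positive definite functions. For small $\delta$, the multiplier $m=1-\delta\wh P$ therefore takes values in $[0,1]$, and $u=h-\delta h*P$ has the required support and $L^1$ bound.

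We use $h*\Phi(r|\cdot|)=H(r)\Phi(r|\cdot|)$, the Lipschitz continuity of $\zeta$, and the Taylor expansion $\theta^{-1}H(r_k)=z_kH'(z_k)+O(\theta K^2)$. Since $\theta K^{d+3}=1/K$, they give, uniformly on $\R^d$,
\begin{equation}\label{eq:u}
u(x)=h(x)+\delta\zeta(\theta^2x)\sum_{k=2}^Ka_k\Phi(r_k|x|)+O(\delta/K).
\end{equation}

\smallskip\noindent\emph{Step 3: The threshold.}
Outside $B$ we have $r_k|x|\ge z_k$. For a suitable constant $C$, \eqref{eq:sonin}, \eqref{eq:key} and \eqref{eq:u} thus give
\[|u|\le\tau\coloneqq\delta(b'+C/K)\qquad\text{on }\R^d\setminus B.\]
On $B$ we may replace $\zeta(\theta^2x)\Phi(r_k|x|)$ by $\varphi_k(x)$ in \eqref{eq:u}, since the difference is $O(\theta K)$ and $\sum_{k=2}^K|a_k|\lesssim K^{d+2}$. By \eqref{eq:tail},
\[\|u-\tau-h_\delta\|_{L^2(B)}\lesssim\delta/K+\delta^2.\]
In particular, $\|u\|_\infty\gtrsim1$. The map $v\mapsto(|v|-\tau)_+$ is $1$-Lipschitz and sends $\tau+h_\delta$ to $h_\delta$, which finishes the proof.
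\end{proof}

\subsection{Restoring the profile}
Nonexpansiveness keeps absolute errors from growing, but the signal tends to zero. To iterate indefinitely, we must reduce the error at a small cost in amplitude.

\begin{lemma}\label{lem:restore}
Let $\gamma=1/(144d)$. If $\eps>0$ is sufficiently small, $R\ge\eps^{-4}$ and $\|g-h\|_{L^2(\T_R)}\le\eps$, then there are a block $\Pi$ and $1\le\kappa\le1+C\eps^\gamma$ such that
\[\|\kappa\Pi g-h\|_2\lesssim\eps^{5/4}.\]
\end{lemma}

\begin{proof}
We pass through a function $g_1$ that consists of a smoothed copy of $h$ and a few small caps. It arises by thresholding a smooth function, and the caps supply the high frequencies needed to rebuild $h$.

Put $t=\eps^\gamma$. Let $\rho$ be a fixed nonnegative mollifier, rescaled to have support in $B_{t^2}$ and integral one. Fix $\eta\in C_c^\infty(B_4;[0,1])$ equal to one on $B_3$, and let $\eta_0=\eta/\int h$.

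\smallskip\noindent\emph{Step 1: The intermediate function.}
For $\nu=(i,\pm)$ with $1\le i\le d$, set
\[v_\nu(x)=A_1(1-|x|^2)\pm\tfrac12\partial_i\varphi_1(x),\qquad c_\nu=(v_\nu)_+.\]
The function $\partial_i\varphi_1$ is Lipschitz on $\R^d$ and vanishes on $\partial B$. For a large constant $A_1$, the sign of $v_\nu$ is therefore that of $1-|x|$, and
\begin{equation}\label{eq:caps}
\partial_ih=c_{i,+}-c_{i,-}.
\end{equation}
Convolution with $h$ is invertible on polynomials of degree at most two, and multiplies $\partial_i\varphi_1$ by $H(z_1)\ne0$. For a large constant $A_2$, there are thus smooth functions $q_\nu$, nonnegative on $B_6$, with $h*q_\nu=A_2+v_\nu$. The function $h*(\eta q_\nu)$ is supported in $B_5$, lies between $0$ and $A_2+v_\nu$ there, and equals $A_2+v_\nu$ on $B$. Likewise, $h*\eta_0$ is supported in $B_5$, takes values in $[0,1]$, and equals one on $B_2$.

Fix points $y_\nu$ at distance at least $20$ from each other and from the origin, and put
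\[\Gamma=\rho+tA_2\eta_0+t\sum_\nu T_{y_\nu}(\eta q_\nu),\qquad u_1=h*\Gamma\ge0.\]
Then
\[g_1\coloneqq(u_1-A_2t)_+=h*\rho+t\sum_\nu T_{y_\nu}c_\nu.\]

\smallskip\noindent\emph{Step 2: From $g$ to $g_1$.}
For $\xi\in R^{-1}\Z^d$, let $\wh g(\xi)=\int_{\T_R}g(x)e^{-2\pi\iu x\cdot\xi}\,dx$, so that $R^{-d}\sum_\xi|\wh g-\wh h|^2\le\eps^2$. Call $\xi$ \emph{bad} if $|\wh g(\xi)-\wh h(\xi)|\ge t|\wh h(\xi)|$. Set $m=0$ at bad frequencies and $m=\wh\Gamma\,\wh h/\wh g$ at the others. Then $|m|\le\|\Gamma\|_1/(1-t)\le1+Ct$, and
\[\|m(D)g-u_1\|_\infty\le R^{-d}\sum_{\xi\text{ bad}}|\wh\Gamma(\xi)\wh h(\xi)|.\]
We split the right-hand side into three parts.
\begin{itemize}
\item Since $|\wh\Gamma(\xi)|\lesssim_n(1+t^2|\xi|)^{-n}$, the frequencies $|\xi|>t^{-3}$ contribute $O_n(t^{n-3d})$. This is $O(\eps^2)$ for a large fixed $n$.
\item At bad frequencies with $|\wh h|>\eps^{2/3}$, we have $|\wh h|\le t^{-2}\eps^{-2/3}|\wh g-\wh h|^2$. They contribute $O(t^{-2}\eps^{4/3})$.
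\item The cubes of side $1/R$ centered at the remaining frequencies lie in the set where $|\xi|<2t^{-3}$ and $|\wh h|\le C\eps^{2/3}$, because $\wh h$ is Lipschitz. By \eqref{eq:sublevel}, these frequencies contribute $O(t^{-12d}\eps^{4/3})$.
\end{itemize}
The total is $O(\eps^{5/4})$. Lemma~\ref{lem:threshold}, with $L=O(1)$, $\sigma=C\eps^{5/4}$ and $\tau=A_2t$, gives a block $\Pi_1$ and $\kappa_1=1+O(t)$ with $\|\kappa_1\Pi_1g-g_1\|_2\lesssim\eps^{5/4}$.

\smallskip\noindent\emph{Step 3: From $g_1$ to $h$.}
Integrating $h(x)-h(x-y)=\int_0^1y\cdot\nabla h(x-sy)\,ds$ against $\rho(y)$ gives
\[h-h*\rho=\sum_i\partial_ih*F_i,\]
where the measures $F_i$ are supported in $B$ and have total variation at most $t^2$. With $\delta_0$ the Dirac mass and $A_3$ a constant to be fixed, set
\[\Gamma'=\delta_0+t^{-1}\sum_i\bigl(T_{-y_{i,+}}F_i-T_{-y_{i,-}}F_i\bigr)+A_3t\eta_0.\]
By \eqref{eq:caps},
\[g_1*\Gamma'=h+A_3t\,h*\rho*\eta_0+r.\]
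Here $r$ collects the terms centered at $\pm y_\nu$ and at $y_\nu-y_{\nu'}$ for $\nu\ne\nu'$. It vanishes on $B_{15}$ and satisfies $|r|\le C_0(t+A_3t^2)$, with $C_0$ independent of $A_3$. Take $A_3=2C_0$, so that $|r|\le A_3t$ for small $t$. The function $h*\rho*\eta_0$ is supported in $B_6$, takes values in $[0,1]$, and equals one on $B$. Consequently,
\[(|g_1*\Gamma'|-A_3t)_+=h.\]
Since $|\wh{\Gamma'}|\le1+Ct$, Lemma~\ref{lem:threshold} with $\sigma=R^{-d}$ gives $\Pi_2$ and $\kappa_2=1+O(t)$ with $\|\kappa_2\Pi_2g_1-h\|_2\lesssim R^{-1/2}\le\eps^2$. Take $\Pi=\Pi_2\Pi_1$ and $\kappa=\kappa_1\kappa_2$.
\end{proof}

\subsection{Iteration}
Let $h^R\in L^2(\T^d)$ be the periodization of $R^{d/2}h(R\,\cdot)$. It corresponds to $h$ on $\T_R$.

\begin{lemma}\label{lem:octave}
There are $\beta,c,C>0$ and $R_0\geq1$ with the following property. If $R\ge R_0$ and $\|G-h^R\|_2\le2^{d/2}R^{-\beta}$, then some block $\Pi$, with finitely supported multipliers and length at least $cR^d$, satisfies
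\[\|e\kappa\,\Pi G-h^{eR}\|_2\le(eR)^{-\beta}\qquad\text{for some }\kappa\in[1,1+CR^{-\beta\gamma}].\]
\end{lemma}

\begin{proof}
Let $\beta=\alpha/(d+4)$ and $1/\delta=\lceil R^{1/(d+4)}\rceil$. For $R'\in[R,eR]$, apply Lemma~\ref{lem:threshold} on $\T_{R'}$ to $g=h$ and the data of Lemma~\ref{lem:contract}, with $\kappa=1$, $L=1/\delta$ and $\sigma=(R')^{-d}$. This gives a block $\Pi_{R'}$ of length $\gtrsim\delta R^d$ with
\[\|\Pi_{R'}h^{R'}-e^{-\delta}h^{e^\delta R'}\|_2\lesssim\delta^{1+\alpha}+\delta^{-d/2}R^{-1/2}\lesssim\delta^{1+\alpha}.\]
Let $\Pi'$ be the composition of these blocks for $R'=e^{j\delta}R$, $0\le j<1/\delta$. Its length is $\gtrsim R^d$. Homogeneity and nonexpansiveness give
\[\|e\,\Pi'G-h^{eR}\|_2\lesssim R^{-\beta}+\delta^\alpha\lesssim R^{-\beta}.\]
Since $\beta<1/4$, Lemma~\ref{lem:restore} applies on $\T_{eR}$. It reduces the error to $O(R^{-5\beta/4})$, which is strictly less than $(eR)^{-\beta}$ for large $R_0$. Finally, truncate the finitely many multipliers to a large ball. The truncations converge strongly, so the strict inequality persists.
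\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cascade}]
Enlarge $R_0$ so that $R_0^{-\beta}\le\|h\|_2/2$. Let $G_0$ be a Fourier partial sum of $h^R$ within distance $R^{-\beta}$ of $h^R$. Apply Lemma~\ref{lem:octave} successively at the scales $e^iR$, $i\ge0$, to the appropriately rescaled outputs, and concatenate the blocks. The product of the factors $\kappa_i$ is bounded uniformly in $R$. Block $i$ ends at a depth $N_i\ge c(e^iR)^d$, where
\[\|e^{i+1}\kappa_0\cdots\kappa_i\,G_{N_i}-h^{e^{i+1}R}\|_2\le\|h\|_2/2.\]
Thus $\|G_{N_i}\|_2\gtrsim e^{-i}$. Given $N$, take the least $i\ge0$ with $c(e^iR)^d\ge N$. Norms do not increase along a trajectory, so $\|G_N\|_2\gtrsim e^{-i}\gtrsim\min\{1,RN^{-1/d}\}$.
\end{proof}

\section{Optimality of the universal decay rate}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The upper bounds on the residual follow from \eqref{eq:upper} and \eqref{eq:jackson}, since $\omega(t)\ge t\omega(1)$. Fix $\ell=\ell_0$.

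\smallskip\noindent\emph{Part (a).}
By hypothesis, the open set $\{\wh f\ne0,\ |\wh\chi|<1\}$ is nonempty. Choose a closed ball $V$ inside it that misses $\ell\Z^d$, and let $\xi_*$ be its center. Take an integer $n$ so large that $\xi_*+\frac\ell{2n}\{\pm1\}^d\subset\operatorname{int}V$, and put
\[F(x)=\prod_{i=1}^d\cos(\pi\ell x_i/n).\]
The Fourier coefficients of $|\cos(\pi\,\cdot)|$ are $2(-1)^{k+1}/(\pi(4k^2-1))$. Hence $|F|$ has a nonzero coefficient at every frequency in $\frac\ell n\Z^d$.

Let $(G_N)$ be the trajectory of Proposition~\ref{prop:cascade} with $R=R_0$, and let $M_0$ be its first multiplier. Let $G_*$ be the trigonometric polynomial with spectrum $\supp M_0$ whose coefficient at $k$ is that of $|F|$ at $\ell k$. For small $c>0$, the sequence $(G_*,cG_1,cG_2,\dots)$ is a trajectory, with first multiplier $cM_0\wh G_0/\wh G_*$ on $\supp M_0$.

Run the construction of Lemma~\ref{lem:realization} for this trajectory, and denote the first envelope by $\phi_0$. Take its radius smaller than $\ell/(2n)$, and so small that all $\wh\psi_{\nu,i}$ vanish on $V$ and $v(x)=e^{2\pi\iu\xi_*\cdot x}\phi_0(x)F(x)$ has spectrum in $\operatorname{int}V$. Before completing the family in Step~2, add the filter
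\[\wh\psi_*=c'\,\wh v/\wh f\in C_c^\infty(\operatorname{int}V).\]
For small $c'>0$, the strict inequality needed in that step is preserved. Now $|f*\psi_*|=c'\phi_0|F|$. The filters of the first stage act on this function exactly as on $c'\phi_0G_*(\ell\,\cdot)$. Step~3 therefore gives $\|U_{N+1}f\|\gtrsim\|G_N\|_2\gtrsim N^{-1/d}$, and monotonicity proves (a).

\smallskip\noindent\emph{Part (b).}
Apply Lemma~\ref{lem:realization} to the trajectories with $R=2^jR_0$, $j\ge0$. We obtain one smooth completion and functions $f_j$ with disjoint spectra such that $\|f_j\|_2\lesssim1$, $\|f_j\|_{H^1}\lesssim2^j$ and
\begin{equation}\label{eq:superposition}
W_N\Bigl(\sum_jc_jf_j\Bigr)\gtrsim\sum_j|c_j|^2\min\{1,4^jN^{-2/d}\}.
\end{equation}
For $s\ge1$, testing on $f_0$ gives $\cE_N(s)\gtrsim N^{-1/d}$. For $s<1$, we have $\|f_j\|_{H^s}\lesssim2^{js}$, and the choice $2^j\asymp N^{1/d}$ gives $\cE_N(s)\gtrsim N^{-s/d}$.

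Given $\omega$, put $w(y)=\omega(\sqrt y)^2$. This function is nondecreasing and $w(y)/y$ is nonincreasing, so its least concave majorant is at most $2w$. Interpolate that majorant linearly at the points $4^{-j}$. The result is concave, nondecreasing, comparable to $w$, and zero at the origin. It thus has the form $\sum_{j\ge0}c_j^2\min\{1,4^jy\}$. For $f=\sum_jc_jf_j$, orthogonality gives
\[\omega_f(t)^2\lesssim\sum_jc_j^2\min\{1,4^jt^2\}\asymp\omega(t)^2,\]
and \eqref{eq:superposition} gives $\|U_Nf\|\gtrsim\omega(N^{-1/d})$.
\end{proof}

\section{Pointwise Parseval filter banks}\label{sec:pointwise}

In a pointwise completion, finitely many filters nearly exhaust any bounded frequency region. The other filters therefore act as if the low-pass band were arbitrarily wide.

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}(a)]
It suffices to treat $s=1$. The case $s>1$ follows by embedding. For $s<1$, splitting $\wh f$ at $|\xi|=1/t$ gives $\cE_N(s)\lesssim t^s+t^{s-1}\cE_N(1)$ for $0<t\leq1$, and hence $\cE_N(s)\lesssim\cE_N(1)^s$.

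Let $\|f\|_{H^1}\le1$ and $N\ge1$, and put $\mu_N=\sum_{p\in\Lambda^N}|\wh{U[p]f}|^2$. Its inverse Fourier transform $I_N(x)=\sum_p\langle U[p]f,T_xU[p]f\rangle$ is nonnegative. Fix an even $w\in\cS(\R^d)$ with $w\geq0$, $\wh w\ge0$, $\int w=1$ and $\supp\wh w\subset B$. Write $w_K=K^dw(K\,\cdot)$. For a small fixed $k>0$ we have $\wh w_k\lesssim|\wh\chi|^2$. As in \cite[Lemma~2.1]{Getter}, it follows that, for every $\xi_0$,
\[\int\wh w_k(\xi-\xi_0)\mu_N(\xi)\,d\xi\le\int w_kI_N=\int\wh w_k\,\mu_N\lesssim A_N.\]
Covering a ball by small balls yields
\begin{equation}\label{eq:local}
\int_{B_K}\mu_N\le C_KA_N\qquad(K>0).
\end{equation}

Fix $K\ge1$. By Dini's theorem, there is a finite $F\subset\Lambda$ with $\sum_{\lambda\notin F}|\wh\psi_\lambda|^2\le1/C_K$ on $B_K$. Define
\[V(g)=\int(1-\wh w_K)|\wh g|^2=\frac12\int w_K(x)\|T_xg-g\|_2^2\,dx,\qquad V_N=\sum_{p\in\Lambda^N}V(U[p]f).\]
Then $0\le V_N\le W_N$. With $g_{p,\lambda}=(U[p]f)*\psi_\lambda$, we have $V(|g_{p,\lambda}|)\le V(g_{p,\lambda})$ and $\sum_\lambda V(g_{p,\lambda})\le V(U[p]f)$. By \eqref{eq:local} and the choice of $F$,
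\[
V_N-V_{N+1}\ge\sum_{p,\,\lambda\notin F}\bigl(V(g_{p,\lambda})-V(|g_{p,\lambda}|)\bigr)\ge\int w_KI'-A_N,
\]
where $I'(x)=\sum_{p,\lambda\notin F}\langle|g_{p,\lambda}|,T_x|g_{p,\lambda}|\rangle\ge0$. Nonexpansiveness gives
\[2I'(0)-2I'(x)\le\|T_xf-f\|_2^2\le|x|^2.\]
By the Riemann--Lebesgue lemma, $\sum_{\lambda\notin F}|\wh\psi_\lambda|^2\ge1/2$ outside some ball. Hence \eqref{eq:local} gives $I'(0)\ge W_N/2-C'A_N$, with $C'$ independent of $N$ and $f$. For small $r$ we have $w_K\ge w(0)K^d/2$ on $B_r$, and so
\[\int w_KI'\ge c(Kr)^d(W_N-r^2-2C'A_N),\]
where $c$ depends only on $d$. Put $Y_N=V_N+2W_N\in[2W_N,3W_N]$. It follows that there is $r_K>0$, independent of $N$ and $f$, such that
\[Y_N-Y_{N+1}\ge c(Kr)^d(W_N-r^2)\qquad(0\le r\le r_K).\]
By \eqref{eq:upper}, we may take $r^2=W_N/2$ for all $N\ge N_K$, with $N_K$ independent of $f$. Then $Y_N-Y_{N+1}\gtrsim_dK^dY_N^{1+d/2}$. As long as $Y_{N+1}>0$, convexity gives $Y_{N+1}^{-d/2}-Y_N^{-d/2}\gtrsim_dK^d$. Summing yields
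\[W_N\lesssim_dK^{-2}(N-N_K)^{-2/d}\qquad(N>N_K).\]
Thus $\limsup_NN^{1/d}\cE_N(1)\lesssim_d1/K$, and $K$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}(b)]
We run the cascade from $R_0$ and occasionally pass to a sublattice between two blocks. Suppose that $\|aG-h^R\|_2\le R^{-\beta}$, and let $\widetilde G$ have Fourier coefficients $\wh G(2k)$. Since $\wh{h^R}(2k)=2^{-d/2}\wh{h^{R/2}}(k)$,
\[\|2^{d/2}a\widetilde G-h^{R/2}\|_2\le2^{d/2}R^{-\beta}.\]
The constants in Lemma~\ref{lem:octave} are uniform in $\ell\ge\ell_0$. We may therefore continue from $\widetilde G$, at scale $R/2$ and with spacing $2\ell$. A multiplier $M$ for spacing $2\ell$ defines the multiplier $2k\mapsto M(k)$, extended by zero, for spacing $\ell$. On $G$ it produces $|M(D)\widetilde G|(2\,\cdot)$, and this dilation preserves the $L^2(\T^d)$-norm. The whole procedure thus yields a trajectory for the original spacing.

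Let $n_i$ count the passages to a sublattice before block $i$, where $n_0=0$ and $n_{i+1}-n_i\in\{0,1\}$. That block starts at scale
\[R_i=e^i2^{-n_i}R_0\ge(e/2)^iR_0,\]
so the product of the factors $\kappa_i$ remains bounded. The block has length at least $cR_i^d$, and its output has norm
\[\gtrsim e^{-i}2^{-dn_i/2}\asymp2^{-(d/2+1)n_i}R_i^{-1}.\]
Given $N$, let $i$ be least with $cR_i^d\ge N$. Then $R_i\lesssim N^{1/d}$ and $i\le C\log(2N)$, with constants independent of the sequence $(n_i)$. If $n_i\to\infty$ slowly enough, we obtain $\|G_N\|_2\gtrsim\eps_NN^{-1/d}$ for all $N$.

The multipliers of block $i$ are supported in $2^{n_i}\Z^d\setminus\{0\}$, so each frequency is used only finitely often. Lemma~\ref{lem:realization} gives a smooth pointwise completion and a band-limited Schwartz input. Multiplying the input by a constant finishes the proof.
\end{proof}

\begin{thebibliography}{9}
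\bibitem{CarlenLoss} E.~A. Carlen and M.~Loss, \emph{Sharp constant in Nash's inequality}, Internat. Math. Res. Notices (1993), no.~7, 213--215.
\bibitem{CL} W.~Czaja and W.~Li, \emph{Analysis of time-frequency scattering transforms}, Appl. Comput. Harmon. Anal. \textbf{47} (2019), 149--171.
\bibitem{FG} H.~F\"uhr and M.~Getter, \emph{Energy propagation in scattering convolution networks can be arbitrarily slow}, Appl. Comput. Harmon. Anal. (2025), article 101790.
\bibitem{Getter} M.~Getter, \emph{Universal admissibility for scattering transforms}, arXiv:2608.18064, 2026.
\bibitem{GT} M.~Getter and S.~I. Trapasso, \emph{The stability landscape in wave-packet scattering: geometric rigidity and sharp Sobolev thresholds}, arXiv:2607.21578, 2026.
\bibitem{Mallat} S.~Mallat, \emph{Group invariant scattering}, Comm. Pure Appl. Math. \textbf{65} (2012), 1331--1398.
\bibitem{Waldspurger} I.~Waldspurger, \emph{Exponential decay of scattering coefficients}, Proc. SampTA, 2017; arXiv:1605.07464.
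\bibitem{Watson} G.~N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.
\bibitem{WGB} T.~Wiatowski, P.~Grohs, and H.~B\"olcskei, \emph{Energy propagation in deep convolutional neural networks}, IEEE Trans. Inform. Theory \textbf{64} (2018), 4819--4842.
\end{thebibliography}

\end{document}
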